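\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\IND}{{\bf 1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\da}{\mathsf a}
\newcommand{\dr}{\mathsf r}
\newcommand{\db}{\mathsf b}
\newcommand{\tA}{t_{\rm Avg}}
\newcommand{\tR}{t_{\rm RW}}
\newcommand{\te}{t_{\rm ent}}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\TV}{{\rm TV}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}

\title[Cutoff for the Averaging process]{Cutoff for the Averaging process\\ on edge-transitive graphs\\ and on regular graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
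\subjclass[2020]{Primary 60K35; secondary 60J27.}
\keywords{averaging process; cutoff phenomenon; entropic time}

\begin{document}
\begin{abstract}
We compare the $L^1$-mixing time of the averaging process with the mixing time of the random walk and with the entropic time, that is, $\log_2 n$ divided by the mean degree. On every edge-transitive graph it has the order of the larger of the two. If the entropic time dominates, there is cutoff at that time. If the walk dominates, there is cutoff exactly when the walk has one. On regular graphs of diverging degree we locate the $L^2$-mixing time with no further assumption, and the $L^1$-mixing time under a spectral condition that cannot be dropped. On arbitrary graphs, the process and the walk have the same mixing time up to the logarithm of the maximal degree. As applications we obtain cutoff on all Hamming graphs and the cutoff profiles on the hypercube.
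\end{abstract}
\maketitle

\section{Introduction}
Let $G=(V,E)$ be a finite connected simple graph with $n\ge2$ vertices. In the averaging process ${\rm Avg}(G)$, the edges carry independent Poisson clocks of rate $1$, and a ring replaces the masses at the two endpoints by their mean. Started from a probability vector $\xi$, the mass $\eta_t$ converges to $\pi\equiv1/n$. The study of the speed of convergence goes back to Aldous and Lanoue \cite{AL}. The $L^1$-distance is known to have a cutoff on complete graphs \cite{CDSZ}, on hypercubes and complete bipartite graphs \cite{CQS}, and on random regular graphs of fixed degree \cite{YZ}. It has none on finite-dimensional graphs \cite{QS}. Each of these cutoff proofs uses a detailed description of the graph at hand. Our aim is to show that the two $L^1$-cutoffs found by Caputo, Quattropani and Sau \cite{CQS} are the two sides of one theorem about all edge-transitive graphs, and to see how much of it survives without symmetry.

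Let ${\rm RW}(G)$ be the random walk that crosses each incident edge at rate $1/2$, and let $P_t$ be its semigroup. Set
\[
\da(t):=\max_\xi\E_\xi\|\eta_t-\pi\|_\TV\ ,\qquad \dr(t):=\max_\xi\|\xi P_t-\pi\|_\TV\ .
\]
Let $\tA(\eps)$ and $\tR(\eps)$ be the first times at which these functions are at most $\eps$; we omit $\eps$ when it equals $1/4$. Along a sequence of graphs with $n\to\infty$, \emph{cutoff at time $T$} means that the mixing time is $(1+o(1))T$ for every $\eps\in(0,1)$. Since $\E_\xi\eta_t=\xi P_t$, one has $\da\ge\dr$. Since a ring can at most halve a mass, a second time scale is relevant, the \emph{entropic time}
\[
\te:=\frac{\log_2n}{\bar d}\ ,\qquad \bar d:=\frac{2|E|}{n}\ .
\]

\begin{theorem}[Edge-transitive graphs]\label{th:ET}
If $G$ is edge-transitive, then
\begin{equation}\label{eq:main}
\dr(t+w)\le\da(t+w)\le\dr(t)+9\sqrt{\te/w}\ ,\qquad t\ge0\ ,\ w>0\ .
\end{equation}
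Along any sequence of such graphs with $n\to\infty$, one has $\tA\asymp\tR+\te$, and:
\begin{enumerate}
\item[(i)] if $\te\ll\tR$, then ${\rm Avg}(G)$ has cutoff if and only if ${\rm RW}(G)$ has, and the two cutoff times agree;
\item[(ii)] if $\tR\ll\te$, then ${\rm Avg}(G)$ has cutoff at time $\te$.
\end{enumerate}
\end{theorem}

On the hypercube $\te=1$, so \eqref{eq:main} gives the $L^1$-cutoff of \cite[Th.~1.1]{CQS}, with its window $O(1)$. Complete bipartite graphs fall under (ii). On every vertex-transitive graph, \eqref{eq:main} holds with $\log n$ in place of $\te$; see Proposition~\ref{pr:comp}.

The next result also covers the case in which the two time scales are comparable. It needs no symmetry.

\begin{theorem}[Regular graphs: cutoff in $L^1$]\label{th:L1}
Let $G$ be $d$-regular with $d\to\infty$, and let $T\ge\te$ satisfy
\begin{equation}\label{eq:H}
\max_{x\in V}P_{2T}(x,x)\le n^{-1+o(1)}\ .
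\end{equation}
Then $\da((1+\delta)T)\le\dr(T)+o(1)$ for every $\delta>0$. In particular, if ${\rm RW}(G)$ has cutoff and \eqref{eq:H} holds for $T=\max\{\tR,\te\}$, then ${\rm Avg}(G)$ has cutoff at time $T$.
\end{theorem}

One would like to have this ``maximum rule'' on all edge-transitive graphs of diverging degree, without \eqref{eq:H}. That statement is false.

\begin{proposition}[Failure of the maximum rule]\label{pr:counter}
There are constants $0<\eps<\eps'<1$ and $c>0$, and a sequence of edge-transitive $d$-regular graphs with $d\to\infty$, such that $\tA(\eps')\ge(1+c)\max\{\tR(\eps),\te\}$.
\end{proposition}

In $L^2$ no hypothesis is needed. Define $\tA^{(2)}(\eps)$ and $\tR^{(2)}(\eps)$ as above, from the distances
\[
\da_2(t):=\max_\xi\E_\xi\Big[\Big\|\frac{\eta_t}\pi-1\Big\|^2_{L^2(\pi)}\Big]^{1/2}\ ,\qquad
\dr_2(t):=\max_\xi\Big\|\frac{\xi P_t}\pi-1\Big\|_{L^2(\pi)}\ .
\]

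\begin{theorem}[Regular graphs: mixing in $L^2$]\label{th:L2}
For every sequence of $d$-regular graphs with $d\to\infty$ and every $\eps\in(0,1)$,
\[
\tA^{(2)}(\eps)=(1+o(1))\max\Big\{\tR^{(2)}(\eps),\frac{2\log n}{d}\Big\}\ .
\]
\end{theorem}

These results settle the whole family of Hamming graphs, which joins the hypercube to the complete graph. They also sharpen \cite[Th.~1.1]{CQS} on the hypercube itself.

\begin{corollary}[Hamming graphs and hypercube profiles]\label{cor:hamming}\hfill
\begin{enumerate}
\item[(i)] On the Cartesian power $K_m^k$, with any $m\ge2$ and $k\ge1$ such that $m^k\to\infty$, ${\rm Avg}(G)$ has cutoff at time
\[
\frac1m\max\big\{\min\{2\log k,\log(km)\},\ \log_2m\big\}\ .
\]
\item[(ii)] On $\{0,1\}^d$, let $\xi$ be a Dirac mass and $t=\frac12\log d+c$, with $c\in\mathbb R$ fixed. Then $\E_\xi\|(\eta_t-\xi P_t)/\pi\|^2_{L^2(\pi)}=O(1/d)$, and
\[
\da(t)\to{\rm erf}\big(e^{-c}/\sqrt8\big)\ ,\qquad \da_2(t)^2\to\exp(e^{-2c})-1\ .
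\]
\end{enumerate}
\end{corollary}

In (i), the dominant mechanism changes at $m=k^{\log4}$. Our last theorem holds on every graph. Let $\Delta$ be the maximal degree, and let $\kappa$ be the entropy constant of \cite{BC}, recalled in Section~\ref{sec:entropy}.

\begin{theorem}[Arbitrary graphs]\label{th:all}
There is a universal constant $C$ such that, on every graph,
\begin{equation}\label{eq:logDelta}
\tR\le\tA\le C\log(2\Delta)\,\tR\ .
\end{equation}
Moreover, for all $s,t\ge0$,
\begin{equation}\label{eq:kappa}
\da(t+2s)\le\dr(t)+6e^{-\kappa s}+8/\log n\ .
\end{equation}
\end{theorem}

Thus $\tA\asymp\tR$ on all graphs of bounded degree. Complete graphs show that the factor $\log(2\Delta)$ is optimal.

Section~\ref{sec:general} collects general facts and discusses earlier work. Theorem~\ref{th:ET} is proved in Section~\ref{sec:ET} and Theorem~\ref{th:all} in Section~\ref{sec:all}. Section~\ref{sec:regular} proves Theorems~\ref{th:L1} and~\ref{th:L2} and Corollary~\ref{cor:hamming}. The counterexample is in Appendix~\ref{app}.

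\section{General facts}\label{sec:general}
\subsection{Update matrices and the tagged particle}
Vectors are rows, and $\|\cdot\|_1$, $\|\cdot\|_2$ refer to the counting measure. For an edge $e=xy$ put $\chi_e=\IND_x-\IND_y$ and $\nabla_ev=v(x)-v(y)$. A ring at $e$ maps $v$ to $v^e=v-\frac12(\nabla_ev)\chi_e$. This map is a symmetric stochastic matrix, and
\begin{equation}\label{eq:drop2}
\|v\|_2^2-\|v^e\|_2^2=\tfrac12(\nabla_ev)^2\ .
\end{equation}
Let $M_{s,t}$ be the ordered product of these matrices over the rings in $(s,t]$. Then $\eta_t=\xi M_{0,t}$ and $\E M_{0,t}=P_t=e^{tL}$, where $vL=\sum_e(v^e-v)$. By convexity, the four distances defined above are nonincreasing in $t$ and are maximized at Dirac masses; we write $\E_x$ when $\xi=\IND_x$. With $\trel$ the relaxation time of the walk, we shall use the bounds
\begin{equation}\label{eq:standard}
\tfrac12e^{-t/\trel}\le\dr(t)\ ,\qquad \dr(k\tR)\le2^{-k}\ ,\qquad \da_2(t+s)^2\le e^{-s/\trel}\da_2(t)^2\ .
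\end{equation}
The first two (with $k\in\mathbb N$) are standard \cite{LP}, and the third is \cite[Prop.~2]{AL}.

Start a particle with law $\xi$. Whenever an edge incident to it rings, place it at a uniformly chosen endpoint of that edge. Its position $X_t$ performs ${\rm RW}(G)$, and given the clocks it has law $\eta_t$. If $N_t$ counts the rings met by the particle up to time $t$, then
\begin{equation}\label{eq:halve}
\eta_t(X_t)\ge2^{-(N_t-N_s)}\eta_s(X_s)\ ,\qquad s\le t\ .
\end{equation}

\begin{lemma}\label{lem:lower}
Let $G$ be regular or edge-transitive, with $n\to\infty$. For fixed $c>0$, $N_{c\te}/\log_2n\to c$ in probability, uniformly in the starting point. Moreover, $\da((1-\delta)\te)\to1$ for every $\delta\in(0,1)$.
\end{lemma}
\begin{proof}
If $G$ is regular, $N_t$ is Poisson with mean $\bar dt$. Otherwise $G$ is bipartite, with constant degrees $d_\pm$ on the two sides, and $1/d_++1/d_-=2/\bar d$. After each ring the particle is on either side with probability $1/2$. So the waiting times between the rings it meets are independent, have second moment $O(\bar d^{-2})$, and, except for the first, have mean $1/\bar d$. Chebyshev's inequality gives the first claim. At time $t=(1-\delta)\te$, by \eqref{eq:halve}, the set $\{z:\eta_t(z)\ge n^{-1+\delta/2}\}$ contains $X_t$ with probability $1-o(1)$. Its $\pi$-measure is at most $n^{-\delta/2}$, and the second claim follows.
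\end{proof}

\subsection{Relative entropy}\label{sec:entropy}
Let $D(\eta)=\sum_x\eta(x)\log(n\eta(x))\in[0,\log n]$, and let $H$ denote Shannon entropy. A ring at an edge with masses $a\ge b$ lowers $D$ by
\begin{equation}\label{eq:j}
j(a,b):=(a+b)\Big(\log2-H\big(\tfrac a{a+b},\tfrac b{a+b}\big)\Big)\ge\frac{(a-b)^2}{4a}\ ,
\end{equation}
where the bound is Pinsker's inequality. The function $\cI(\eta):=\sum_{xy\in E}j(\eta(x),\eta(y))$ is convex, and
\begin{equation}\label{eq:production}
D(\xi)-\E_\xi D(\eta_t)=\int_0^t\E_\xi\,\cI(\eta_s)\,\dd s\ .
\end{equation}
The entropy constant $\kappa$ is the largest number such that $\cI\ge\kappa D$. Hence $\E_\xi D(\eta_t)\le e^{-\kappa t}\log n$. It is at least $2\log2$ times the log-Sobolev constant of the walk; see \cite{BC} and \cite[Sect.~2.4]{CQS}.

\subsection{An interpolation formula}
For a $C^1$ function $\Phi$, write $B_\Phi(v',v)=\Phi(v')-\Phi(v)-\langle\nabla\Phi(v),v'-v\rangle$.

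\begin{lemma}\label{lem:interp}
Let $\Phi$ be $C^1$ on $[0,1]^V$, let $v\in[0,1]^V$, and put $v_s=vM_{0,s}$. Then
\[
\E\,\Phi(v_t)-\Phi(vP_t)=\int_0^t\sum_{e\in E}\E\,B_\Phi\big(v_s^eP_{t-s},v_sP_{t-s}\big)\,\dd s\ .
\]
\end{lemma}
\begin{proof}
Differentiate $s\mapsto\E\,\Phi(v_sP_{t-s})$. The rings contribute the mean of $\sum_e[\Phi(v_s^eP_{t-s})-\Phi(v_sP_{t-s})]$. The semigroup contributes the mean of $-\langle\nabla\Phi(v_sP_{t-s}),v_sLP_{t-s}\rangle$, and $v_sL=\sum_e(v_s^e-v_s)$.
\end{proof}

We mostly take $\Phi(v)=\sum_z\varphi(v(z))$ with $\varphi$ convex. Fix $e=xy$ and $z\in V$, and set
\begin{equation}\label{eq:abpq}
a=\eta(x)\ge b=\eta(y)\ ,\qquad p=P_u(x,z)\ ,\qquad q=P_u(y,z)\ .
\end{equation}
Then, for some $w\ge0$,
\begin{equation}\label{eq:entries}
\eta P_u(z)=ap+bq+w\ ,\qquad \eta^eP_u(z)=\tfrac12(a+b)(p+q)+w\ .
\end{equation}

\subsection{Comparison with earlier work}
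The general upper bounds known so far are $\tA\lesssim\trel\log n$ \cite{AL} and $\tA\lesssim\kappa^{-1}\log(2+\log n)$ \cite[Cor.~2.8]{CQS}. The entropic lower bound is due to Movassagh, Szegedy and Wang \cite{MSW}; for regular graphs, the sharp form in Lemma~\ref{lem:lower} is \cite[Th.~1.3]{YZ}. The formula conjectured in \cite{MSW} for the order of $\tA$ is false \cite{CQS,Gupta}. Theorem~\ref{th:ET} gives the correct order on edge-transitive graphs, and \eqref{eq:logDelta} gives it on graphs of bounded degree. The latter was known for finite-dimensional graphs \cite{QS} and for some special families, such as expanders \cite{MSW}. By \eqref{eq:kappa} and the tensorization of the log-Sobolev constant, the cutoff of the walk on the Cartesian powers of any fixed graph \cite[Sect.~20.4]{LP} passes to the averaging process, with window $O(1)$.

Yao and Zhang \cite[Th.~1.4]{YZ} give a general cutoff criterion. It takes as input the behavior of $\eta_t(X_t)$, and it requires the cutoff time to be at least of order $\trel\log n$, which excludes the hypercube. The hypotheses of Theorems~\ref{th:ET} and~\ref{th:L1} involve only the walk. For instance, if $d\to\infty$ and the second adjacency eigenvalue is at most $0.3\,d$, then $\max_xP_{2\te}(x,x)\le(1+o(1))/n$, and Theorem~\ref{th:L1} gives cutoff at $\te$. For fixed $d$ this fails by \cite[Th.~1.3]{YZ}, so $d\to\infty$ is needed. Theorem~\ref{th:L2} was known on the hypercube \cite{CQS} and when the spectral gap is $(1-o(1))d/2$ \cite{CQS26}. The latter paper also treats random regular graphs of fixed degree.

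Several of our tools have precedents. Quadratic identities like Lemma~\ref{lem:interp} appear in \cite{QS,Sau}, and Sau \cite{Sau} analyzes them by a renewal argument on the torus. Yao and Zhang use the same interpolation for the entropy on a tree, where they split the effect of a ring into a gradient of the mass and a gradient of the heat kernel to obtain a lower bound. Truncating large masses before an $L^2$ estimate goes back to \cite{CDSZ}. The regularization in Lemma~\ref{lem:resolvent} is in the spirit of \cite{STY}. Two ideas drive our proofs. The first is that, after integration in time, the two gradients decouple, and symmetry bounds the second one. The second is that the updates in a time interval may be replaced by their mean, provided the updates before and after it spread the mass enough.

We do not recover the window of \cite[Th.~1.2]{CQS}, nor the $L^2$ result of \cite[Th.~1.3]{CQS} for non-regular graphs. The walk in Proposition~\ref{pr:counter} has no cutoff. We do not know whether, on edge-transitive graphs, cutoff of the walk can replace \eqref{eq:H}.

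\section{Mixing on edge-transitive graphs}\label{sec:ET}
\subsection{A time-integrated estimate}
For the moment $G$ is arbitrary. Let $nd_*/2$ be the size of the smallest orbit of edges under the automorphism group. Thus $d_*=\bar d$ if $G$ is edge-transitive, and $d_*\ge1$ if $G$ is vertex-transitive. For $h>0$ let
\[
\varphi_h(r)=\frac{r^2}{r+h}\ ,\qquad \Phi_h(v)=\sum_z\varphi_h(v(z))\ .
\]
One checks that $0\le\varphi_h'\le1$, that $\varphi_h''(r)=2h^2/(r+h)^3$, and that
\begin{equation}\label{eq:Bh}
B_h(r',r):=B_{\varphi_h}(r',r)=\frac{h^2(r'-r)^2}{(r+h)^2(r'+h)}\ .
\end{equation}
In the notation \eqref{eq:abpq}, define
\[
\Psi_{xy}(a)=\int_0^\infty\sum_zB_h\Big(a\,\frac{p+q}2,\,ap\Big)\dd u\ ,\qquad W_e(\eta)=\Big(1-\frac ba\Big)^2\Psi_{xy}(a)\ ,
\]
with $W_e(\eta)=0$ if $a=0$.

\begin{lemma}\label{lem:key}
For every edge $xy$ and all $a,\lambda\in[0,1]$,
\begin{equation}\label{eq:Psi}
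\Psi_{xy}(a)+\Psi_{yx}(a)\le\frac{2a}{d_*}\ ,\qquad \Psi_{xy}(\lambda a)\ge\lambda^2\Psi_{xy}(a)\ .
\end{equation}
If $\varphi'$ is Lipschitz with $0\le\varphi''\le A\varphi_h''$ a.e., and $\Phi(v)=\sum_z\varphi(v(z))$, then
\begin{equation}\label{eq:integrated}
\int_0^t\big(\E_\xi\Phi(\eta_s)-\Phi(\xi P_s)\big)\dd s\le A\int_0^t\sum_e\E_\xi W_e(\eta_s)\,\dd s\ .
\end{equation}
\end{lemma}
\begin{proof}
The second bound in \eqref{eq:Psi} is clear from \eqref{eq:Bh}. For the first, the convexity of $\varphi_h$ gives
\[
B_h\Big(a\,\frac{p+q}2,ap\Big)+B_h\Big(a\,\frac{p+q}2,aq\Big)\le\frac a2(p-q)\big(\varphi_h'(ap)-\varphi_h'(aq)\big)\ .
\]
Fix $z$. As $P_u$ is symmetric, the sum of the right-hand side over all edges is $-\frac{\dd}{\dd u}\Phi_h(a\IND_zP_u)$. Its integral over $u$ is at most $\varphi_h(a)\le a$. Summing over $z$, we get
\[
\sum_{xy\in E}\big(\Psi_{xy}(a)+\Psi_{yx}(a)\big)\le na\ .
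\]
The summands are nonnegative and constant on orbits, which proves \eqref{eq:Psi}.

By \eqref{eq:entries}, $\eta P_u(z)\ge ap$ and $\eta^eP_u(z)\ge a(p+q)/2$, and these two entries differ by $(a-b)|p-q|/2$. Therefore \eqref{eq:Bh} yields
\[
B_\varphi\big(\eta^eP_u(z),\eta P_u(z)\big)\le A\Big(1-\frac ba\Big)^2B_h\Big(a\,\frac{p+q}2,ap\Big)\ .
\]
Insert this in Lemma~\ref{lem:interp}, integrate over the final time, and extend the integral over $u$ to $[0,\infty)$. This gives \eqref{eq:integrated}.
\end{proof}

\subsection{Comparison with the random walk}
\begin{proposition}\label{pr:comp}
On every graph, for all $\xi$, $t\ge0$ and $w>0$,
\[
\E_\xi\|\eta_{t+w}-\pi\|_\TV\le\|\xi P_t-\pi\|_\TV+9\sqrt{\frac{D(\xi)}{d_*w}}\ .
\]
\end{proposition}
\begin{proof}
Put $\theta=8\sqrt{D(\xi)/(d_*w)}$. We may assume $\theta\in(0,1]$, since otherwise there is nothing to prove. Let
\[
\varphi(r)=\frac1{2\theta}\int_{1-\theta}^{1+\theta}(r-c/n)_+\,\dd c\ .
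\]
Then $0\le\Phi(\eta)-\|\eta-\pi\|_\TV\le\theta/4$. Also $\varphi''(r)=\frac n{2\theta}\IND_{|nr-1|<\theta}\le\frac{27}{4\theta}\varphi_{1/n}''(r)$. By \eqref{eq:Psi} and \eqref{eq:j}, $\sum_eW_e\le8\,\cI/d_*$. So \eqref{eq:integrated} and \eqref{eq:production} give
\[
\int_0^\infty\big(\E_\xi\Phi(\eta_s)-\Phi(\xi P_s)\big)\dd s\le\frac{54\,D(\xi)}{\theta d_*}\ .
\]
The integrand is nonnegative by Jensen's inequality, and each of its two terms is nonincreasing. Restricting to $s\in[t,t+w]$, we find
\[
\E_\xi\Phi(\eta_{t+w})-\Phi(\xi P_t)\le\frac{54\,D(\xi)}{\theta d_*w}=\frac{27\,\theta}{32}\ .
\]
It remains to note that $\frac14+\frac{27}{32}\le\frac98$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:ET}}
Proposition~\ref{pr:comp} implies \eqref{eq:main}. Hence, for $\eps<\eps'$,
\[
\tR(\eps')\le\tA(\eps')\le\tR(\eps)+\frac{81\,\te}{(\eps'-\eps)^2}\ .
\]
This proves (i). Together with \eqref{eq:standard} and Lemma~\ref{lem:lower}, it also proves $\tA\asymp\tR+\te$.

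For (ii) we show that most rings join two very unequal masses. Define
\[
O_t=\int_0^t\sum_{xy\in E}\E_\xi\bigg[\frac{\min\{\eta_s(x),\eta_s(y)\}^2}{\max\{\eta_s(x),\eta_s(y)\}}\bigg]\dd s\ ,\qquad
U_t=\int_0^t\sum_{xy\in E}\E_\xi[\eta_s(x)+\eta_s(y)]\,\dd s\ ,
\]
with $0/0=0$.

\begin{lemma}\label{lem:overlap}
If $G$ is edge-transitive, then for all $\xi$ and $t,h>0$ one has $|U_t-\bar dt|\le2$ and
\[
O_t\le4+\bar d\int_0^t\big(1-\E_\xi\Phi_h(\eta_s)+\Phi_h(\xi P_s)\big)\dd s\ .
\]
\end{lemma}

We first deduce (ii). Fix $\delta\in(0,1)$, and take $t=(1-\delta)\te$, $h=n^{-1+\delta/2}$ and $\xi=\IND_x$. For $s\le t$, by \eqref{eq:halve} and Lemma~\ref{lem:lower},
\[
1-\E_x\Phi_h(\eta_s)=\E_x\Big[\frac h{\eta_s(X_s)+h}\Big]\le\E_x\min\{1,h2^{N_t}\}=o(1)\ .
\]
Next, $\Phi_h(\xi P_s)\le\Phi_h(\pi)+\dr(s)\le n^{-\delta/2}+\dr(s)$, and $\int_0^\infty\dr(s)\,\dd s\le2\tR=o(\te)$. So Lemma~\ref{lem:overlap} gives $O_t=o(\log n)$.

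For each $\theta\in(0,\log2)$ there is $C_\theta$ such that $H(1-u,u)\le\theta+C_\theta u^2$ on $[0,\frac12]$. By \eqref{eq:j} and \eqref{eq:production},
\[
\log n-\E_xD(\eta_t)\ge(\log2-\theta)U_t-C_\theta O_t\ .
\]
As $\theta$ is arbitrary, $\E_xD(\eta_t)\le2\delta\log n$ for large $n$, uniformly in $x$. Now apply Proposition~\ref{pr:comp} from time $t$, with $w=\sqrt\delta\,\te$. By the Markov property and Jensen's inequality,
\[
\da\big(t+\tR(\delta)+\sqrt\delta\,\te\big)\le\delta+11\,\delta^{1/4}\ .
\]
Since $\tR(\delta)=o(\te)$ and $\delta$ is arbitrary, $\tA(\eps)\le(1+o(1))\te$ for every $\eps$. Lemma~\ref{lem:lower} gives the matching lower bound. \qed

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
Fix an edge $x_0y_0$, and orient each edge as an image $(e^+,e^-)$ of $(x_0,y_0)$ under some automorphism. Put
\[
\Psi_+=\bar d\,\Psi_{x_0y_0}\ ,\qquad\Psi_-=\bar d\,\Psi_{y_0x_0}\ ,\qquad\psi=\tfrac12(\Psi_+-\Psi_-)\ .
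\]
By \eqref{eq:Psi}, $|\psi(a)|\le a$ and $S(a):=a-\frac12(\Psi_+(a)+\Psi_-(a))\ge0$. We claim that, with $a=\eta(e^+)$ and $b=\eta(e^-)$ in either order,
\begin{equation}\label{eq:deficit}
\bar d\,W_e(\eta)\le a+b+\psi(a)-\psi(b)-\frac{\min\{a,b\}^2}{\max\{a,b\}}\ .
\end{equation}
By symmetry, assume $b=\lambda a$ with $\lambda\le1$. Then $a+\psi(a)=\Psi_+(a)+S(a)$ and $b-\psi(b)\ge\Psi_-(b)\ge\lambda^2\Psi_-(a)$, while $\bar dW_e=(1-\lambda)^2\Psi_+(a)$. Hence
\[
a+b+\psi(a)-\psi(b)-\bar dW_e\ge(2\lambda-\lambda^2)\Psi_+(a)+\lambda^2\Psi_-(a)+S(a)\ge\lambda^2a\ ,
\]
which is \eqref{eq:deficit}. In view of \eqref{eq:integrated}, it suffices to prove $|U_t-\bar dt|\le2$ and
\begin{equation}\label{eq:corrector}
\bigg|\int_0^t\sum_e\E_\xi\big[\psi(\eta_s(e^+))-\psi(\eta_s(e^-))\big]\dd s\bigg|\le2\ .
\end{equation}

Suppose first that $G$ is vertex-transitive, so that $U_t=\bar dt$. If some automorphism swaps $x_0$ and $y_0$, then $\psi=0$. If none does, the orientation is invariant, so every vertex has equal in- and out-degree. In both cases the sum in \eqref{eq:corrector} vanishes.

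Otherwise, the orbits $V_+\ni x_0$ and $V_-\ni y_0$ form a bipartition, with degrees $d_\pm$. The function $\Gamma(\eta)=\sum_{x\in V_+}\psi(\eta(x))-\sum_{x\in V_-}\psi(\eta(x))$ satisfies $|\Gamma|\le1$. A ring at $e$ lowers it by exactly $\psi(\eta(e^+))-\psi(\eta(e^-))$. So the integral in \eqref{eq:corrector} equals $\Gamma(\xi)-\E_\xi\Gamma(\eta_t)$, and \eqref{eq:corrector} follows. The same argument with the identity in place of $\psi$ shows that the numbers $U_\pm=d_\pm\int_0^t\Prob(X_s\in V_\pm)\,\dd s$ differ by at most $2$. Since $U_+/d_++U_-/d_-=t$ and $1/d_++1/d_-=2/\bar d$, the number $\bar dt/2$ lies between them. Thus $U_t=U_++U_-$ is within $2$ of $\bar dt$.
\end{proof}

\section{Mixing on arbitrary graphs}\label{sec:all}
\subsection{Replacing a block of updates by its mean}
Define
\[
f(s)=\max_x\E_x\|\eta_s\|_2^2\ ,\qquad \db(s,h)=\max_x\Prob_x\big(\eta_s(X_s)>h\big)\ .
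\]
The probability in $\db$ is the expected total mass of the entries of $\eta_s$ that exceed $h$.

\begin{lemma}\label{lem:block}
Let $M',M,M''$ be the update matrices of three consecutive time intervals of lengths $s_1,t,s_2$, and let $Z=\IND_xM'(M-P_t)M''$. Then, for all $h_1,h_2>0$,
\[
\E\|Z\|_2^2\le f(s_1)f(s_2)\ ,\qquad \E\|Z\|_1\le2\db(s_1,h_1)+2\db(s_2,h_2)+\sqrt{nh_1h_2}\ .
\]
\end{lemma}
\begin{proof}
Let $v\in[0,1]^V$ and a nonnegative matrix $K$ be random, with $v,M,K$ independent. Let $v_s$ be the evolution of $v$ during the middle interval. Lemma~\ref{lem:interp}, applied conditionally to $\Phi=\|\cdot K\|_2^2$, gives
\[
\E\|v(M-P_t)K\|_2^2=\frac14\int_0^t\sum_e\E(\nabla_ev_s)^2\ \E\|\chi_eP_{t-s}K\|_2^2\,\dd s\ .
\]
By nonnegativity and convexity, the last factor is at most $2\max_y\E\|\IND_yK\|_2^2$. By \eqref{eq:drop2}, $\int_0^t\sum_e\E(\nabla_ev_s)^2\dd s\le2\E\|v\|_2^2$. Therefore
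\begin{equation}\label{eq:product}
\E\|v(M-P_t)K\|_2^2\le\E\|v\|_2^2\ \max_y\E\|\IND_yK\|_2^2\ .
\end{equation}
Taking $v=\IND_xM'$ and $K=M''$ proves the first claim.

For the second, obtain $v$ from $\IND_xM'$ by deleting the entries above $h_1$, and $K$ from $M''$ by deleting the entries above $h_2$. Then \eqref{eq:product} is at most $h_1h_2$, so $\E\|v(M-P_t)K\|_1\le\sqrt{nh_1h_2}$. The difference between $Z$ and $v(M-P_t)K$ is
\[
(\IND_xM'-v)(M-P_t)M''+v(M-P_t)(M''-K)\ .
\]
The first term has mean $\ell^1$-norm at most $2\db(s_1,h_1)$. By independence, the second has mean $\ell^1$-norm at most $2\db(s_2,h_2)$.
\end{proof}

Since $M''$ is doubly stochastic, we also have, almost surely,
\begin{equation}\label{eq:annealed}
\|\IND_xM'P_tM''-\pi\|_\TV\le\dr(t)\ ,\qquad\sqrt n\,\|\IND_xM'P_tM''-\pi\|_2\le\dr_2(t)\ .
\end{equation}

\subsection{Proof of Theorem~\ref{th:all}}
Let $D_s=\max_x\E_xD(\eta_s)$. As $-r\log r\le1$, we have $\E_x[\log(n\eta_s(X_s))]_+\le D_s+1$. Markov's inequality gives $\db(s,n^{-2/3})\le3(D_s+1)/\log n$. Use Lemma~\ref{lem:block} with $h_1=h_2=n^{-2/3}$, together with \eqref{eq:annealed} and $n^{-1/6}\le4/\log n$. We obtain
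\begin{equation}\label{eq:entropic}
\da(t+2s)\le\dr(t)+\frac{6D_s+8}{\log n}\ .
\end{equation}
This proves \eqref{eq:kappa}. For \eqref{eq:logDelta} we bound $D_s$ with the next lemma.

\begin{lemma}\label{lem:resolvent}
Let $\lambda=\Delta/2$. For every probability vector $\mu$ and every $T>0$,
\[
D(\mu)-D(\mu P_T)\le\log(4\Delta+4)+4\log(2\Delta)\int_0^T\!\!\int_0^\infty\lambda e^{-\lambda u'}\,\cI(\mu P_{u+u'})\,\dd u'\,\dd u\ .
\]
\end{lemma}

Let $\theta=1/100$ and $T=\tR(\theta)\le7\tR$. Splitting $\nu(z)$ as $1/n+(\nu(z)-1/n)$ at the sites where $\nu(z)>1/n$, one sees that $D(\nu)\le(1+\log n)\|\nu-\pi\|_\TV$. Hence $D(\mu P_T)\le\theta(1+\log n)$. Apply the lemma to $\mu=\eta_s$, take expectations and integrate over $s\in[0,S]$. By convexity, $\E_x\cI(\eta_sP_u)\le\E_x\cI(\eta_{s+u})$, and by \eqref{eq:production} the integral of the latter over $s$ is at most $\log n$. So
\[
S\big(D_S-\theta(1+\log n)-\log(4\Delta+4)\big)\le4T\log(2\Delta)\log n\ .
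\]
Choose $S=4T\log(2\Delta)/\theta$. If $\log(4\Delta+4)+3\le\theta\log n$, then $6D_S+8\le18\,\theta\log n$, and \eqref{eq:entropic} gives $\da(T+2S)\le19\,\theta<1/4$. In the opposite case $\log n\le C\log(2\Delta)$, and \eqref{eq:standard} gives $\tA\le\trel\log(4n)\le\tR\log_2(4n)$. Either way \eqref{eq:logDelta} holds. \qed

\begin{proof}[Proof of Lemma~\ref{lem:resolvent}]
The matrix $Q=I+L/\lambda$ is stochastic. It equals $1/\Delta$ on edges and has at most $\Delta+1$ nonzero entries per row. Let
\[
R=\int_0^\infty\lambda e^{-\lambda u}P_u\,\dd u=(2I-Q)^{-1}=\sum_{k\ge0}2^{-k-1}Q^k\ .
\]
Each row of $R$ has entropy at most $2\log2+\log(\Delta+1)$. Hence $D(\mu R)\ge D(\mu)-\log(4\Delta+4)$. Also $D(\mu P_TR)\le D(\mu P_T)$.

The vector $\nu_u=\mu P_uR$ satisfies $2\nu_u\ge\nu_uQ$. So its values $a\ge b$ at the endpoints of any edge obey $a\le2\Delta b$. The function $(\log r)/(1-1/r)$ is increasing, so by \eqref{eq:j},
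\[
\tfrac12(a-b)\log(a/b)\le\log(2\Delta)\frac{(a-b)^2}a\le4\log(2\Delta)\,j(a,b)\ .
\]
Summing over edges, $-\frac\dd{\dd u}D(\nu_u)\le4\log(2\Delta)\,\cI(\nu_u)$. Integrate over $[0,T]$ and use the convexity of $\cI$.
\end{proof}

\section{Mixing on regular graphs of large degree}\label{sec:regular}
Throughout this section $G$ is $d$-regular and $d\to\infty$. For $\gamma\in(0,1]$ set
\[
g(t)=\max_xP_{2t}(x,x)=\max_x\|\IND_xP_t\|_2^2\ ,\qquad f_\gamma(t)=\max_x\E_x\sum_z\eta_t(z)^{1+\gamma}\ .
\]
Thus $f_1=f$, $\da_2^2=nf-1$ and $\dr_2^2=ng-1$. The main estimate is the following; it is proved in Section~\ref{sec:decay}.

\begin{lemma}\label{lem:decay}
Given $T=T_n>0$, define $\rho_0$ by $g(T)=e^{-\rho_0T}$. Fix $\delta\in(0,1)$ and $\gamma\in(0,1]$, and assume that $\gamma=1$ or $\rho_0\ge d/3$. Let
\[
\rho=(1-\delta)\min\{\gamma\rho_0,(1-2^{-\gamma})d\}\ .
\]
Then $f_\gamma(t)\le Ce^{-\rho t}$ for all $t\le T$ and all large $d$, with $C=C(\delta,\gamma)$.
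\end{lemma}

\subsection{Proof of Theorems~\ref{th:L1} and~\ref{th:L2}}
Fix $\ell\in\mathbb N$ and put $\tau=T/\ell$, where $T$ is specified below. Let $M_0,\dots,M_{\ell+1}$ be the update matrices of consecutive intervals of length $\tau$, and let
\[
Z_i=\IND_xM_0\cdots M_{i-1}(M_i-P_\tau)M_{i+1}\cdots M_{\ell+1}\ ,\qquad1\le i\le\ell\ .
\]
Replacing the blocks by their means one at a time gives
\begin{equation}\label{eq:telescope}
\eta_{(\ell+2)\tau}-\IND_xM_0P_TM_{\ell+1}=\sum_{i=1}^\ell\E[Z_i\mid M_0,M_i,\dots,M_{\ell+1}]\ .
\end{equation}
Lemma~\ref{lem:block} applies to $Z_i$ with $s_1=\alpha_1T$ and $s_2=\alpha_2T$, where $\alpha_1=i/\ell$ and $\alpha_2=(\ell+1-i)/\ell$. Note that $\alpha_1,\alpha_2\in(0,1]$ and $\alpha_1+\alpha_2=1+1/\ell$. Put $\theta=1/(4\ell)$.

\begin{proof}[Proof of Theorem~\ref{th:L1}]
Since $g\ge1/n$, the hypotheses give $\rho_0T=(1-o(1))\log n$ and $\rho_0\le d\log2$. Fix a small $\delta'>0$ and apply Lemma~\ref{lem:decay} with $\delta'$ in place of $\delta$. If $\rho_0<d/3$, take $\gamma=1$. Otherwise, take $\gamma$ so small that $1-2^{-\gamma}\ge(1-\delta')\gamma\log2$. In both cases $\rho\ge(1-\delta')^2\gamma\rho_0$. By Markov's inequality, if $\delta'$ is small enough in terms of $\theta$,
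\[
\db(\alpha T,n^{-\alpha+\theta})\le n^{\gamma(\alpha-\theta)}f_\gamma(\alpha T)=o(1)\ ,\qquad\alpha\in(0,1]\ .
\]
With $h_k=n^{-\alpha_k+\theta}$ we have $nh_1h_2=n^{-1/(2\ell)}$, so $\E\|Z_i\|_1=o(1)$. By \eqref{eq:telescope} and \eqref{eq:annealed}, $\da((1+2/\ell)T)\le\dr(T)+o(1)$. As $\ell$ is arbitrary, the first claim follows. For the second, apply the first at time $(1+\delta)T$, where \eqref{eq:H} still holds, and use $\da\ge\dr$ and Lemma~\ref{lem:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:L2}]
The lower bound follows from $\da_2\ge\dr_2$ and from
\[
f(t)\ge\E_x\,\eta_t(X_t)\ge\E\,2^{-N_t}=e^{-dt/2}\ .
\]
For the upper bound, let $T$ be the maximum in the statement. Then $1/n\le g(T)\le2/n$, so $\rho_0\le d/2$. Lemma~\ref{lem:decay} with $\gamma=1$ gives $f(\alpha T)\le n^{-\alpha+\theta}$ for $\alpha\in(0,1]$ and large $n$. Hence $n\E\|Z_i\|_2^2=o(1)$, and $\da_2((1+2/\ell)T)\le\eps+o(1)$. Finally,
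\[
\eps^2\ge ng(T)-1\ge{\rm tr}\,P_{2T}-1\ge e^{-2T/\trel}\ .
\]
So \eqref{eq:standard} yields $\da_2((1+3/\ell)T)^2\le\eps^{1/\ell}(\eps+o(1))^2$, which is less than $\eps^2$ for large $n$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:decay}}\label{sec:decay}
By the spectral theorem $t\mapsto P_{2t}(x,x)$ is log-convex, so $g(t)\le e^{-\rho_0t}$ on $[0,T]$. By Jensen's inequality,
\begin{equation}\label{eq:ggamma}
\sum_zP_t(x,z)^{1+\gamma}\le g(t)^\gamma\le e^{-\gamma\rho_0t}\ ,\qquad t\le T\ .
\end{equation}
The last jump of the walk, if there is one, goes to a uniform neighbor. Therefore
\begin{equation}\label{eq:spike}
0\le P_t(x,z)-e^{-dt/2}\IND_{x=z}\le1/d\ .
\end{equation}
Fix a starting vertex and let $F(t)=\E\sum_z\eta_t(z)^{1+\gamma}$.

\smallskip
\emph{The case $\gamma=1$.} Let $Q(u)=\max_e\|\chi_eP_u\|_2^2$. Lemma~\ref{lem:interp} and \eqref{eq:drop2} give
\begin{equation}\label{eq:renewal2}
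F(t)\le g(t)+\frac12\int_0^t|F'(s)|\,Q(t-s)\,\dd s\ .
\end{equation}
We have $Q\le2g$, and $Q(u)\le2e^{-du}+6d^{-1/2}$ by \eqref{eq:spike}. Using $\min\{A,B\}\le A^{\delta/2}B^{1-\delta/2}$, we get
\[
Q(u)\le2e^{-du}+6d^{-\delta/4}e^{-(1-\delta/2)\rho_0u}\ ,\qquad u\le T\ .
\]
Since $\rho\le(1-\delta)\min\{\rho_0,d/2\}$, for large $d$,
\[
\frac\rho2\int_0^Te^{\rho u}Q(u)\,\dd u\le\frac\rho{d-\rho}+\frac6\delta\,d^{-\delta/4}\le1-\delta\ .
\]
Let $J=\rho\int_0^Te^{\rho t}F(t)\,\dd t$. Integrating by parts, $\int_0^Te^{\rho s}|F'(s)|\,\dd s\le1+J$. Multiplying \eqref{eq:renewal2} by $\rho e^{\rho t}$ and integrating, we obtain $J\le1/\delta+(1-\delta)(1+J)$. So $J\le2/\delta^2$. As $F$ is nonincreasing, $F(t)(e^{\rho t}-1)\le J$, which proves the claim.

\smallskip
\emph{The case $\gamma<1$.} Let $B=B_\varphi$ for $\varphi(r)=r^{1+\gamma}$. It is homogeneous of degree $1+\gamma$. Since $\varphi''$ is decreasing, $B(r'+w,r+w)\le B(r',r)$ for $w\ge0$. Subtracting $w+b(p+q)$ from both entries in \eqref{eq:entries}, we find
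\[
B\big(\eta^eP_u(z),\eta P_u(z)\big)\le(a-b)^{1+\gamma}B\big(\tfrac{p+q}2,p\big)\le a^{1+\gamma}B\big(\tfrac{p+q}2,p\big)\ .
\]
Thus Lemma~\ref{lem:interp} and \eqref{eq:ggamma} give, for $t\le T$,
\begin{equation}\label{eq:renewal}
F(t)\le e^{-\rho t}+\int_0^tF(t-u)\,\cK(u)\,\dd u\ ,\qquad\cK(u):=d\max_{x\sim y}\sum_zB\big(\tfrac{p+q}2,p\big)\ .
\end{equation}
The function $(p,q)\mapsto B(\frac{p+q}2,p)$ is $\gamma$-H\"older on $[0,1]^2$ and is at most $C(p^{1+\gamma}+q^{1+\gamma})$. So $\cK(u)\le Cde^{-\gamma\rho_0u}$ for $u\le T$. Moreover, by \eqref{eq:spike}, the terms $z\notin\{x,y\}$ sum to $O(d^{-\gamma})$. The terms $z=x,y$ sum to
\[
e^{-\beta du}\big(B(\tfrac12,1)+B(\tfrac12,0)\big)+O(d^{-\gamma})=(\beta-\mu)e^{-\beta du}+O(d^{-\gamma})\ ,
\]
where $\beta=(1+\gamma)/2$ and $\mu=1-2^{-\gamma}<\beta$. Interpolating between the two bounds as before,
\[
\int_0^Te^{\rho u}\cK(u)\,\dd u\le\frac{(\beta-\mu)d}{\beta d-\rho}+\frac{Cd^{1-\gamma\delta/2}}{\delta\gamma\rho_0}\le\frac{\beta-\mu}{\beta-(1-\delta)\mu}+o(1)\ .
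\]
Here we used $\rho_0\ge d/3$. For large $d$ this is at most a constant $\vartheta<1$, and \eqref{eq:renewal} gives $\sup_{t\le T}e^{\rho t}F(t)\le1/(1-\vartheta)$. \qed

\subsection{Proof of Corollary~\ref{cor:hamming}}
(i) Here $d=k(m-1)$ and $\te=(\log_2m)/(m-1)$. Under the walk, the coordinates are resampled uniformly and independently at rate $m/2$. For one coordinate, the squared Hellinger distance from equilibrium is of order $\min\{u,mu^2\}$, where $u=e^{-mt/2}$. Hence $\dr(t)$ tends to $0$ if $k\min\{u,mu^2\}\to0$, and to $1$ if this quantity diverges.

By passing to subsequences, we may assume that each of $k$ and $m$ is bounded or diverges. If $k$ is bounded, then $\tR=O(1/m)\ll\te$, and Theorem~\ref{th:ET}(ii) applies. If $k\to\infty$, the walk has cutoff at $\frac1m\min\{2\log k,\log(km)\}$. With $T=\max\{\tR,\te\}$,
\[
nP_{2T}(x,x)=\big(1+(m-1)e^{-mT}\big)^k=n^{o(1)}\ .
\]
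Indeed, $(m-1)e^{-mT}\to0$: if $m\to\infty$ this follows from $T\ge\te$, and if $m$ is bounded it follows from $T\to\infty$. So Theorem~\ref{th:L1} applies.

\smallskip
(ii) Here $g(u)=(\frac{1+e^{-2u}}2)^d$, and every edge satisfies
\[
\|\chi_eP_u\|_2^2=Q(u)=-\tfrac2d\,g'(u)\le4e^{-2u}g(u)\ .
\]
Since $g(2)\le n^{-0.97}$, Lemma~\ref{lem:decay} with $T=2$ and $\gamma=1$ gives $f(2)\le n^{-0.9}$ for large $d$. The vector $Z$ of Lemma~\ref{lem:block} has mean zero given $M',M''$. With \eqref{eq:annealed}, this yields $f(s+4)\le g(s)+n^{-1.8}$ for all $s\ge0$. In particular $f(t-3)=O(1/n)$.

Next, $f$ is convex. Indeed, $M_{0,s}$ has the same law as its transpose, so averaging over the starting vertex gives $|f'(s)|=\frac1{2n}\sum_e\E\|\chi_eM_{0,s}\|_2^2$, which is nonincreasing. Hence $|f'(s)|\le f(t-3)$ for $s\ge t-2$. Split the integral in \eqref{eq:renewal2} at $2$ and $t-2$. As $Q$ is nonincreasing and $\int_0^\infty Q\le2/d$,
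\[
\E_\xi\|\eta_t-\xi P_t\|_2^2=f(t)-g(t)\le Q(t-2)+f(2)Q(2)+\frac{f(t-3)}d=O\Big(\frac1{dn}\Big)\ .
\]
Both profiles therefore coincide with those of the walk. The $L^2$ profile is the limit of $ng(t)-1$. The total variation profile is the classical one of \cite{DGM}, given by the central limit theorem for the Hamming weight. \qed

\appendix
\section{Proof of Proposition~\ref{pr:counter}}\label{app}
Let $k\to\infty$ through multiples of $128$, and let $m=2^{k/128}$. Take $V=\mathbb Z_k\times\{1,\dots,m\}^{\mathbb Z_k}$, and call $\sigma(i)$ the $i$-th lamp of the vertex $(\,\cdot\,,\sigma)$. Join $(i,\sigma)$ to $(i+1,\sigma')$ when $\sigma$ and $\sigma'$ differ exactly at $i$. This graph is connected and has degree $d=2(m-1)$. It is edge-transitive under rotations and permutations of the values of single lamps. With $t_\tau=\tau k^2/d$, we have $\te\sim t_{1/128}$.

Start from $(0,\sigma_0)$. The first coordinate of $X$ lifts to a continuous-time simple random walk $S$ on $\mathbb Z$, with variance $\tau k^2/2$ at time $t_\tau$. Let $R_\tau$ be $(\max S-\min S)/k$ over $[0,t_\tau]$. All lamps have been touched by time $t_\tau$ exactly when $R_\tau\ge1$. By Donsker's theorem, $(R_\tau)$ converges in law to the range process $(R^*_\tau)$ of a Brownian motion.

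\subsection{The random walk}
Let $\tau\le1/64$ and write $S=S_{t_\tau}$. If $R_\tau\ge1$, the walk has hit $k/2$ or $-k/2$. By the reflection principle, the unimodality of the law of $S$, and Chebyshev's inequality,
\[
\Prob(R_\tau\ge1,\ S\equiv i)\le4\max_r\sum_{j\ge k/2,\ j\equiv r}\Prob(S=j)\le\frac{16}k\,\Prob\Big(S>\frac k4\Big)\le\frac1k\ ,
\]
where congruences are modulo $k$. Given a path with $R_\tau\ge1$, the lamps are independent, and each is within $1/m$ of uniform in total variation. So the law of $X_{t_\tau}$ has overlap at least $\Prob(R_\tau\ge1)-k/m$ with $\pi$. Hence
\begin{equation}\label{eq:rwlamp}
\limsup_{k\to\infty}\dr(t_\tau)\le\Prob(R_\tau^*<1)\ ,\qquad\tau\le1/64\ .
\end{equation}

\subsection{The averaging process}
Let $t=t_{1/64}$ and $s=t_{7/512}$. Then $N_t-N_s=(\frac14+o(1))\log_2n$ in probability. On the event $\{R_{7/512}<1/2\}$, $X_s$ lies in a deterministic set $A$ of size at most $k^2m^{k/2}=n^{1/2+o(1)}$. Moreover,
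\[
\Prob\big(X_s\in A,\ \eta_s(X_s)<n^{-0.6}\big)\le|A|\,n^{-0.6}=o(1)\ .
\]
By \eqref{eq:halve}, $\eta_t(X_t)\ge n^{-0.9}$ on that event, up to probability $o(1)$. On the event $\{R_{1/64}<1\}$, $X_t$ lies in the set $A'$ of vertices with some lamp at its initial value, and $\pi(A')\le k/m$. The random set $A'\cup\{z:\eta_t(z)\ge n^{-0.9}\}$ thus has $\pi$-measure $o(1)$, and
\[
\liminf_{k\to\infty}\da(t_{1/64})\ge\alpha:=\Prob\big(R^*_{1/64}<1\ \text{ or }\ R^*_{7/512}<1/2\big)>\Prob(R^*_{1/64}<1)\ .
\]
The map $\tau\mapsto\Prob(R^*_\tau<1)$ is continuous. So we can choose $\tau\in(1/128,1/64)$ and $\eps,\eps'$ with $\Prob(R_\tau^*<1)<\eps<\eps'<\alpha$. For large $k$, \eqref{eq:rwlamp} gives $\max\{\tR(\eps),\te\}\le t_\tau$, whereas $\tA(\eps')\ge t_{1/64}$. \qed

\end{document}
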